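\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Foliations and quadratic vector fields]{Singular Riemannian foliations from Jordan algebras, via quadratic vector fields}
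\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mendes and Radeschi proved, by classifying all cases, that the quadratic basic polynomials of an infinitesimal singular Riemannian foliation define another such foliation. We prove this directly, from one formula for quadratic vector fields spanning the leaves. We also give short proofs of their classification and of their First Fundamental Theorem. None of the arguments relies on the classification of Jordan algebras, or on earlier theorems about foliations or invariants.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{singular Riemannian foliation} decomposes a Riemannian manifold into connected, injectively immersed submanifolds, its \emph{leaves}, subject to two conditions (see \cite{Molino}):
\begin{enumerate}[(F1)]
\item The smooth \emph{vertical} vector fields, meaning those that are everywhere tangent to the leaves, span every tangent space of every leaf.
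\item A geodesic that is normal to a leaf at one time is normal to the leaves at all times.
\end{enumerate}
The first examples are the orbits of connected Lie groups of isometries. The role of orthogonal representations is played by the \emph{infinitesimal foliations} $(V,\F)$, for which $V$ is a Euclidean vector space, the leaves are closed, and $\{0\}$ is a leaf.

Call a polynomial \emph{basic} for a partition of $V$ if it is constant on each member. For $A$ in the space $\Sym(V)$ of symmetric endomorphisms, put $q_A(x)=\ip{Ax,x}$. For a subspace $J\subset\Sym(V)$, let $\Le(J)$ be the partition of $V$ into the joint level sets of the $q_A$ with $A\in J$. An infinitesimal foliation thus determines
\[
J(\F)=\{A\in\Sym(V)\mid q_A\text{ is basic for }\F\},\qquad \F_2=\Le(J(\F)).
\]
Mendes and Radeschi \cite{MR16} observed that $J(\F)$ is a \emph{Jordan algebra}. In this note that term always means a linear subspace of $\Sym(V)$ which contains $I$ and is closed under squaring. We reprove Theorems A, B and C of \cite{MR16}, stating them for an arbitrary Jordan algebra. The assumption made there that $\F$ has no trivial factors will not be needed.

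\begin{maintheorem}
\label{MT:srf}
For every Jordan algebra $J$, the connected components of the members of $\Le(J)$ are the leaves of an infinitesimal foliation. In particular this holds for $\F_2$, whenever $(V,\F)$ is an infinitesimal foliation.
\end{maintheorem}

In \cite{MR16} this is deduced from Theorem \ref{MT:classification} below, together with Radeschi's theorem that Clifford systems give singular Riemannian foliations \cite{Radeschi14}. A later route, free of classification, is the correspondence between Laplacian algebras and manifold submetries \cite{MR20,MR23,LMR25}. It is far more general, but it rests on the regularity theory of submetries, and it yields (F2) without (F1). Whether (F1) follows in that generality is posed as an open question in \cite{MR20,LW24}.

Our proof imitates the simplest case. The tangent spaces of the spheres around the origin are spanned by the fields $x\mapsto\ip{x,x}v-\ip{x,v}x$, for $v\in V$. Replace the inner product by the endomorphism $h(x,y)$ obtained by projecting $xy^T$ orthogonally onto $\Span\{BC\mid B,C\in J\}$. Then the fields
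\[
X_v(x)=h(x,x)v-h(x,v)x
\]
span the tangent spaces of all members of $\Le(J)$, singular ones included, and (F2) follows in a few lines. We have not met this formula elsewhere. The closest result we know concerns the octonionic Hopf foliation, for which Nahari and Strobl found polynomial spanning fields using octonion multiplication \cite{NS24}.

The partitions named in the next statement are described in Examples \ref{E:standard} and \ref{E:Clifford}.

\begin{maintheorem}[Classification]
\label{MT:classification}
For every Jordan algebra $J$, some linear isometry carries $\Le(J)$ to a product whose factors are Clifford foliations or orbit decompositions of standard diagonal representations. In particular this holds for $\F_2$.
\end{maintheorem}

The proof in \cite{MR16} invokes the Jordan--von Neumann--Wigner classification \cite{JvNW34}, Albert's theorem on the exceptional algebra, and the universal enveloping algebras of the simple Jordan algebras. The structure of Jordan algebras of real symmetric matrices was also determined by Jensen \cite{Jensen88}. Our argument is the classical Peirce decomposition and coordinatization (see \cite{JvNW34} and \cite[Chapters IV--V]{FK94}), carried out directly on block matrices. Their multiplication is associative, so the algebra and its action on $V$ appear together, and the only classification needed is Frobenius's theorem on division algebras.

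\begin{maintheorem}[First Fundamental Theorem]
\label{MT:fft}
For every Jordan algebra $J$, the forms $q_A$ with $A\in J$ generate the algebra of basic polynomials of $\Le(J)$. In particular, for every product as in Theorem \ref{MT:classification}, this algebra has quadratic generators.
\end{maintheorem}

The original proof combines Weyl's First Fundamental Theorems with a separate algebro-geometric treatment of the Clifford case. The result is now also a case of the maximality of Laplacian algebras \cite{MR23}, for which Lin, Mendes and Radeschi found a short proof by the Stone--Weierstrass theorem \cite[Section 3]{LMR25}. Ours is a variant of theirs, of similar length, with one Gaussian integral in place of the eigenspaces of the Laplacian. Its last step is known in statistics as completeness of a Gaussian family; compare Seely \cite{Seely71}.

Section \ref{S:basic} collects the few facts about Jordan algebras that we use. Sections \ref{S:fields}, \ref{S:classification} and \ref{S:fft} prove Theorems \ref{MT:srf}, \ref{MT:classification} and \ref{MT:fft}, and none of these theorems is used in proving another. We do not revisit the applications in \cite{MR16} to invariant subspaces, symmetries and leaf spaces.

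\section{Jordan algebras of quadratic forms}
\label{S:basic}

The following observation of \cite{MR16} can be read off from (F2). It reduces the statements about $\F_2$ to those about $\Le(J)$.

\begin{lemma}
\label{L:jordan}
If $(V,\F)$ is an infinitesimal foliation, then $J(\F)$ is a Jordan algebra.
\end{lemma}
\begin{proof}
Let $\nu_x$ be the normal space at $x$ to the leaf through $x$. Since the leaves are connected and $\nabla q_A(x)=2Ax$, we have $A\in J(\F)$ exactly when $Ax\in\nu_x$ for all $x$. Applying (F2) to the lines through the origin gives $I\in J(\F)$.

Let $A\in J(\F)$ and $y\in V$. For small $t\neq0$ put $x=(I+tA)^{-1}y$. The line $s\mapsto x+sAx$ passes through $y$, so $Ax\in\nu_y$ by (F2). Hence $A^2x=(Ay-Ax)/t\in\nu_y$. Letting $t\to0$ gives $A^2y\in\nu_y$.
\end{proof}

From now on $J\subset\Sym(V)$ is any Jordan algebra. By polarization it is closed under $\{A,B\}=AB+BA$, and so it contains the product of any two commuting elements. Thus, together with $A$, it contains all polynomials in $A$. These include the spectral projections of $A$, and $A^{-1}$ when it exists. Moreover
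\begin{equation}
\label{E:triple}
ABC+CBA\in J\qquad\text{for all }A,B,C\in J,
\end{equation}
because twice this element equals $\{A,\{B,C\}\}+\{C,\{A,B\}\}-\{B,\{A,C\}\}$.

Give $\End(V)$ the inner product $\ip{G,H}=\tr(G^TH)$, so that $\ip{xy^T,G}=\ip{x,Gy}$. Let $\mu(x)$ be the orthogonal projection of $xx^T$ onto $J$. This is the usual quadratic map of a Jordan algebra representation (see \cite{Clerc92} and \cite[Chapter XVI]{FK94}). It satisfies
\begin{equation}
\label{E:mu}
q_A(x)=\ip{\mu(x),A}\qquad\text{for all }A\in J.
\end{equation}
So the members of $\Le(J)$ are the fibers of $\mu$, and we write $L_x$ for the one through $x$. As $\tr\mu(x)=|x|^2$, the map $\mu$ is proper and $L_0=\{0\}$.

\section{Vertical vector fields}
\label{S:fields}

In this section we prove Theorem \ref{MT:srf}. The first step is that each $L_x$ is a regular level set inside a suitable subspace.

\begin{lemma}[Level sets]
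\label{L:smooth}
Let $x\in V$, and let $e\in J$ be the orthogonal projection onto the image $E$ of $\mu(x)$. Then $\mu(x)$ is positive definite on $E$, and $L_x$ is a compact embedded submanifold of $E$. Its normal space in $V$ at $x$ is $(eJe)x\oplus E^\perp$.
\end{lemma}
\begin{proof}
Let $y\in L_x$. If $p$ is the spectral projection of $\mu(x)$ for an eigenvalue $\lambda$, then \eqref{E:mu} gives $|py|^2=q_p(y)=\lambda\tr p$. Hence $\lambda\geq0$, and $py=0$ if $\lambda=0$. This proves the positivity, and that $L_x\subset E$.

On $E$ we have $q_A=q_{eAe}$, and $eJe\subset J$ by \eqref{E:triple}. So $L_x$ is a joint level set in $E$ of the functions $q_A$ with $A\in eJe$. For nonzero $A\in eJe$, the gradient $2Ay\in E$ does not vanish, because
\[
|Ay|^2=q_{A^2}(y)=\tr\big(A\,\mu(x)A\big)>0.
\]
A basis of $eJe$ therefore has linearly independent gradients at every point of $L_x$, and the regular value theorem applies.
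\end{proof}

Let $\g=\Span\{BC\mid B,C\in J\}$. This space contains $J$, and $G+G^T\in J$ for every $G\in\g$. In particular it is closed under transposition. Let $h(x,y)$ be the orthogonal projection of $xy^T$ onto $\g$, so that
\begin{equation}
\label{E:h}
h(y,x)=h(x,y)^T,\qquad \ip{h(x,y),G}=\ip{x,Gy}\quad\text{for all }G\in\g.
\end{equation}

\begin{lemma}
\label{L:key}
For $A\in J$ we have $h(x,Ax)=\mu(x)A$. In particular $h(x,x)=\mu(x)$.
\end{lemma}
\begin{proof}
Write $xx^T=\mu(x)+N$, where $N$ is symmetric and orthogonal to $J$. Then $x(Ax)^T=\mu(x)A+NA$. The first summand lies in $\g$. The second is orthogonal to $\g$, since for $B,C\in J$ the symmetry of $N$ and \eqref{E:triple} give
\[
\ip{NA,BC}=\tr(NBCA)=\tfrac12\ip{N,BCA+ACB}=0.\qedhere
\]
\end{proof}

\begin{proposition}[Spanning fields]
\label{P:fields}
For $v\in V$ let $X_v(x)=\mu(x)v-h(x,v)x$. Then $T_xL_x=\{X_v(x)\mid v\in V\}$ for every $x\in V$.
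\end{proposition}
\begin{proof}
By \eqref{E:h} we have $\ip{w,h(x,v)x}=\ip{h(w,x),h(x,v)}$, and therefore
\begin{equation}
\label{E:symmetric}
\ip{X_v(x),w}=\ip{\mu(x)v,w}-\tr\big(h(x,w)\,h(x,v)\big).
\end{equation}
This is symmetric in $v$ and $w$. By Lemma \ref{L:key}, $X_v(x)=0$ whenever $v\in Jx$. By symmetry, $X_v(x)\perp Jx$ for all $v$ and $x$. So each $q_A$ with $A\in J$ is constant along the integral curves of $X_v$, which shows that $X_v(x)\in T_xL_x$.

It now suffices to show that the linear map $v\mapsto X_v(x)$ from $T_xL_x$ to itself is injective. Let $0\neq v\in T_xL_x$ and $H=h(x,v)$. Since $v\perp Jx$, equation \eqref{E:h} gives $H\perp J$. In particular $\ip{H,H+H^T}=0$, that is, $-\tr(H^2)=|H|^2$. Since $v$ lies in the subspace $E$ of Lemma \ref{L:smooth}, equation \eqref{E:symmetric} gives
\[
\ip{X_v(x),v}=\ip{\mu(x)v,v}+|H|^2>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:srf}]
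The components of the sets $L_x$ are compact connected submanifolds by Lemma \ref{L:smooth}, and $\{0\}$ is one of them. Proposition \ref{P:fields} gives (F1).

For (F2), let $\xi$ be normal to $L_x$ at $x$. By Lemma \ref{L:smooth}, $\xi=Ax+w$ with $A\in eJe$ and $w\in E^\perp$. The point $y=x+t\xi$ satisfies $ey=(I+tA)x$. For all but finitely many $t$, the inverse $(I+tA)^{-1}\in J$ exists. It commutes with $e$, so
\[
t\xi=y-x=\big(I-(I+tA)^{-1}e\big)y\in Jy.
\]
Since $X_v(y)\perp Jy$, the polynomial $t\mapsto\ip{X_v(x+t\xi),\xi}$ has infinitely many zeros, and hence vanishes identically, for every $v$. By Proposition \ref{P:fields}, the line $x+t\xi$ is normal to the leaves at all times.
\end{proof}

\section{Classification via block matrices}
\label{S:classification}

We first recall the two kinds of factors in Theorem \ref{MT:classification}, and check that each comes from a Jordan algebra.

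\begin{example}[Standard diagonal representations]
\label{E:standard}
Let $\K=\R,\C,\HH$, and correspondingly $G=\OO(k),\U(k),\Sp(k)$. View $V=(\K^k)^n$ as the space of $n\times k$ matrices, with $\ip{x,y}=\operatorname{Re}\tr(xy^*)$. The \emph{standard diagonal representation} is the action of $G$ by right multiplication. The Hermitian $n\times n$ matrices, acting on the left, form a Jordan algebra $H_n(\K)\subset\Sym(V)$. Since $q_A(x)=\operatorname{Re}\tr(Axx^*)$, the members of $\Le(H_n(\K))$ are the level sets of the Gram matrix $xx^*$.

These level sets are the $G$-orbits. Indeed, $xx^*$ is $G$-invariant. Conversely, if $xx^*=yy^*$, sending the rows of $x$ to those of $y$ defines a $\K$-linear isometry between their spans. It extends to an element of $G$ by matching orthonormal bases of the orthogonal complements.
\end{example}

\begin{example}[Clifford foliations]
\label{E:Clifford}
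A \emph{Clifford system} is a family $P_0,\dots,P_m$ in $\Sym(V)$, with $m\geq1$, such that $P_iP_j+P_jP_i=2\delta_{ij}I$. The span $J$ of $I,P_0,\dots,P_m$ is then a Jordan algebra. Following \cite{Radeschi14,MR16}, we call $\Le(J)$ a \emph{Clifford foliation}; its members need not be connected.
\end{example}

Given Jordan algebras $J'\subset\Sym(V')$ and $J''\subset\Sym(V'')$, their direct sum is a Jordan algebra on $V'\oplus V''$, and $\Le(J'\oplus J'')=\Le(J')\times\Le(J'')$. So every product of the examples above has the form $\Le(J)$.

\begin{proof}[Proof of Theorem \ref{MT:classification}]
Write $I=e_1+\dots+e_n$ as a sum of nonzero, mutually orthogonal projections in $J$, with $n$ as large as possible. Put $V_i=e_iV$ and $J_{ij}=e_iJe_j$, viewed as a space of maps $V_j\to V_i$. Then $J_{ij}^T=J_{ji}$, and by \eqref{E:triple} we have $u+u^T\in J$ for all $u\in J_{ij}$. Thus $J$ consists of all symmetric block matrices with blocks in the spaces $J_{ij}$. These spaces have three properties.
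\begin{enumerate}[a)]
\item $J_{ii}=\R e_i$. Otherwise a spectral projection of some element of $J_{ii}$ would split $e_i$ further.
\item If $i\neq j$, each nonzero $u\in J_{ij}$ is a multiple of an isometry of $V_j$ onto $V_i$. Indeed, $uu^T$ and $u^Tu$ are diagonal blocks of $(u+u^T)^2$, hence scalar by (a).
\item If $i,j,k$ are distinct, then $J_{ij}J_{jk}\subset J_{ik}$. Indeed, for $u\in J_{ij}$ and $w\in J_{jk}$, the $(i,k)$ block of $\{u+u^T,w+w^T\}$ is $uw$.
\end{enumerate}
It follows that $J_{ij}\neq0$ defines an equivalence relation on the indices, and that $J$ is a direct sum of Jordan algebras, one for each class. So we may assume that all $J_{ij}$ are nonzero.

\textbf{Case 1: $n=1$.} Then $J=\R I=H_1(\R)$, as in Example \ref{E:standard}.

\textbf{Case 2: $n=2$.} By (b), $\dim V_1=\dim V_2$. So the traceless elements of $J$ are $P=\lambda(e_1-e_2)+u+u^T$, with $\lambda\in\R$ and $u\in J_{12}$. Again by (b), $P^2=\lambda^2I+uu^T+u^Tu$ is scalar. By polarization, a basis of the traceless elements that is orthonormal for $\tr(PQ)/\dim V$ is a Clifford system. Thus $J$ is as in Example \ref{E:Clifford}.

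\textbf{Case 3: $n\geq3$.} For each $i\neq1$, use an isometry in $J_{i1}$ to identify $V_i$ with $W=V_1$. Then $1\in J_{i1}$ and $1\in J_{1j}$, so every $J_{ij}\subset\End(W)$ contains $1$, by (a) and (c). For distinct $i,j,k$, property (c) now gives $J_{ij}\subset J_{ik}$ and $J_{jk}\subset J_{ik}$. So off-diagonal spaces in the same row or column are equal. As $n\geq3$, they all equal one space $D$. It is closed under transposition, is a subalgebra of $\End(W)$ by (c), and has no zero divisors by (b).

By Frobenius's theorem, a finite-dimensional associative real division algebra is isomorphic to $\R$, $\C$ or $\HH$. Identify $D$ with such a $\K$. If $u\in D$ and $u^2=-1$, then $u$ is an isometry by (b), so $u^T=u^{-1}=-u$. Hence transposition is the conjugation of $\K$, and $|uw|=|u|\,|w|$ for $u\in\K$ and $w\in W$, where $|u|$ is the absolute value in $\K$. Orthogonal complements of $\K$-subspaces are $\K$-subspaces, so $W$ is an orthogonal sum of $\K$-lines. This identifies $W$ with some $\K^k$, isometrically and $\K$-linearly. Then $J=H_n(\K)$ acting on $(\K^k)^n$, as in Example \ref{E:standard}.
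\end{proof}

\section{The First Fundamental Theorem}
\label{S:fft}

Here the relevant property of $J$ is that it is closed under inversion.

\begin{proof}[Proof of Theorem \ref{MT:fft}]
Let $\mathcal{A}$ be the graded algebra generated by $1$ and the $q_A$ with $A\in J$. Since $\mu(tx)=t^2\mu(x)$, the homogeneous parts of a basic polynomial are basic. On homogeneous polynomials of degree $d$, the pairing $(f,g)\mapsto f(\partial)g$ is an inner product, with the monomials in orthonormal coordinates as an orthogonal basis. So it suffices to show that a basic $f$, homogeneous of degree $d$, with $f(\partial)\mathcal{A}_d=0$, must vanish.

For positive definite $A\in J$, completing the square gives
\[
\int_V e^{\ip{x,y}-q_A(x)}\,dx=c_A\,e^{q_{A^{-1}}(y)/4}
\]
with a constant $c_A$. Since $A^{-1}\in J$, the Taylor term of degree $d$ on the right lies in $\mathcal{A}_d$. Applying $f(\partial_y)$ at $y=0$, we get
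\begin{equation}
\label{E:gauss}
\int_V f\,e^{-q_A}\,dx=0\qquad\text{for every positive definite }A\in J.
\end{equation}

As $\mu$ is proper, the set $Y=\mu(V)$ is closed, and $\varphi=fe^{-q_I}$ descends to a continuous function on $Y$ vanishing at infinity. So do the functions $e^{-q_A}$, for positive definite $A\in J$. The latter are closed under multiplication and vanish nowhere. They separate the points of $Y$, because such $A$ span $J$. By the Stone--Weierstrass theorem, $\varphi$ is a uniform limit of linear combinations $g_j$ of them. Equation \eqref{E:gauss}, applied to $A+I$, gives $\int_V\varphi g_j\,dx=0$. Since $\varphi$ is integrable, $\int_V\varphi^2\,dx=0$, and so $f=0$.

The assertion about products follows, since each of them has the form $\Le(J)$, as noted after Example \ref{E:Clifford}.
\end{proof}

\end{document}
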